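\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\coo}{c_{00}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unconditional upper and uniform lower estimates]{Weakly null
sequences with unconditional upper estimates and uniform lower
estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a seminormalized basic sequence, and suppose that every
normalized weakly null sequence in a Banach space $X$ has a
subsequence dominated by $V$. Freeman proved that the constant is then
uniform. We prove that $V$ can moreover be replaced, at no cost in the
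constant, by its largest suppression unconditional and left dominant
minorant. This answers a question of Freeman, and for operators it is
the strongest possible conclusion. It suffices to assume domination
modulo the omitted terms of the sequence. We also prove that lower
estimates, which need not be uniform in a single space, are uniform
whenever they hold in every quotient of $X$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

An estimate which is available along a subsequence of every weakly
null sequence may improve automatically in two ways. Its constant may
become independent of the sequence, and the inequality itself may
become stronger. We show that both things happen for upper estimates,
and we find a setting in which they also happen for lower estimates.
We begin with what is known.

Johnson and Odell \cite{JO} found, for $1<p<\infty$, spaces in which
each normalized weakly null sequence has a subsequence equivalent to
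the $\ell_p$ basis, with no common bound on the equivalence constants.
Knaust and Odell showed that only the lower estimate can be at fault:
upper $c_0$ estimates \cite{KO1} and upper $\ell_p$ estimates
\cite{KO2} are always uniform. Freeman \cite{F} extended this to upper
estimates by an arbitrary basic sequence. Later, Brixey, Causey and
Frankart \cite{BCF} proved uniformity for domination by subsequences
of a right dominant basis. Causey \cite{C} proved it for abstract
spaces of sequences and for repeated averages. All of these theorems
concern upper estimates, and they have the same dominating sequence in
the hypothesis and in the conclusion.

\begin{defn}\label{D1.1}
Let $V=(v_i)$ be a seminormalized basic sequence, and write
$\|a\|_V=\|\sum a_iv_i\|$ for $a\in\coo$. A sequence $(y_i)$ is
\emph{$C$-dominated by $V$} if $\|\sum a_iy_i\|\leq C\|a\|_V$ for all
$a\in\coo$. It \emph{$C$-dominates $V$} if
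$\|a\|_V\leq C\|\sum a_iy_i\|$ for all $a\in\coo$. We omit $C$ when
some constant works. As in \cite{F}, a Banach space has property
$(S_V)$ if each of its normalized weakly null sequences has a
subsequence dominated by $V$, and property $(U_V)$ if one constant
serves for all of them.

We call $(p_j,n_j)_{j=1}^k$ \emph{admissible} if $p_1<\dots<p_k$,
$n_1<\dots<n_k$, and $p_j\leq n_j$ for all $j$.
\end{defn}

Freeman's theorem states that $(S_V)$ implies $(U_V)$. Our first
theorem weakens its hypothesis and strengthens its conclusion.

\begin{thm}\label{T1.2}
For every seminormalized basic sequence $V$ and every Banach space
$X$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every normalized weakly null sequence $(x_i)$ in $X$
there are $M=\{m_1<m_2<\dots\}$ and $C<\infty$ such that
\[
\dist\Big(\sum_j a_jx_{m_j},\ [x_i:i\notin M]\Big)\leq C\|a\|_V
\qquad\text{for all }a\in\coo.
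\]
\item[(ii)] $X$ has property $(S_V)$.
\item[(iii)] There is $C<\infty$ such that every normalized weakly
null sequence in $X$ has a subsequence $(y_i)$ with
\begin{equation}\label{E1}
\Big\|\sum_{j=1}^k a_{p_j}y_{n_j}\Big\|\leq C\Big\|\sum_i a_iv_i\Big\|
\end{equation}
for all $a\in\coo$ and all admissible $(p_j,n_j)_{j=1}^k$.
\end{enumerate}
The infimum of the constants in \textup{(iii)} equals the infimum of
the constants in $(U_V)$.
\end{thm}

Thus any coefficients may be deleted on the left of \eqref{E1} while
they are kept on the right, however conditional $V$ may be. Inequality
\eqref{E1} expresses domination by an unconditional basic sequence
$\widehat V$ which depends only on $V$. In \cite[Section 5]{F}, Freeman
asks whether there is a $V$ such that no unconditional $W$ gives the
same class of reflexive spaces with $(U_W)$ as with $(U_V)$. The answer
is no. The sequence $\widehat V$ gives the same class even among all
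Banach spaces.

Theorem \ref{T1.2} holds for operators as well, and in that form it
cannot be improved. Property $(S_V)$ implies $(S_W)$ for all operators
exactly when $W$ dominates a subsequence of $\widehat V$, and we
determine the best constant (Theorem \ref{T2.2}). For spaces alone
there is in general no strongest consequence of $(S_V)$ (Proposition
\ref{P6.3}). We do not have a criterion for spaces which decides every
pair $V,W$.

Our second theorem concerns lower estimates. The phenomenon of Johnson
and Odell disappears once quotients are taken into account. We write
$V^*=(v_i^*)$ for the biorthogonal functionals in $[v_i]^*$.

\begin{thm}\label{T1.3}
Let $V$ be a seminormalized basic sequence which is not equivalent to
the unit vector basis of $c_0$. For every Banach space $X$, the
following are equivalent.
\begin{enumerate}
\item[(i)] Every normalized weakly null sequence in every quotient of
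$X$ has a subsequence which dominates $V$.
\item[(ii)] $X^*$ does not contain $\ell_1$, and $X^*$ has property
$(S_{V^*})$.
\item[(iii)] There is $C<\infty$ such that every normalized weakly
null sequence in every quotient $Y$ of $X$ has a subsequence $(y_i)$,
with biorthogonal functionals $(g_i)\subset Y^*$, such that
\[
\Big\|\sum_{j=1}^k g_{n_j}(y)v_{p_j}\Big\|\leq C\|y\|
\]
for all $y\in Y$ and all admissible $(p_j,n_j)_{j=1}^k$. In particular,
$(y_i)$ $C$-dominates $V$.
\end{enumerate}
\end{thm}

Neither reflexivity nor separability is assumed. In the excluded case,
uniform lower estimates hold in every Banach space, by the selection
principle for basic subsequences. The passage from upper estimates in
$X^*$ to lower estimates in $X$ is a familiar duality (cf.\ \cite{GJ}).
The main point of Theorem \ref{T1.3} is the converse. Together, the two
theorems give a uniform two-sided statement.

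\begin{cor}\label{C1.4}
Let $1<p<\infty$. Suppose that every normalized weakly null sequence in
every quotient of $X$ has a subsequence equivalent to the $\ell_p$
basis. Then there is $C<\infty$ such that every such sequence has a
subsequence which is $C$-equivalent to the $\ell_p$ basis and spans a
$C$-complemented subspace of the quotient.
\end{cor}

Section \ref{S2} states the operator version of Theorem \ref{T1.2} and
reduces it to three propositions, which are proved in Sections \ref{S3}
and \ref{S4}. Freeman's theorem is not used. Section \ref{S5} treats
lower estimates, and Section \ref{S6} contains examples.

Scalars are real. We write $B_X$ for the closed unit ball of $X$, $[F]$
for the closed linear span of $F$, and $(e_i)$ for the unit vectors of
$\coo$. The set $[N]^\omega$ of infinite subsets of $N\subset\N$
carries the product topology. We use two classical theorems. By the
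Galvin--Prikry theorem \cite{GP}, for each Borel set
$\mathcal H\subset[N]^\omega$ there is $P\in[N]^\omega$ with
$[P]^\omega$ contained in $\mathcal H$ or disjoint from it. By
Rosenthal's theorem \cite{Ro}, every bounded sequence in a space not
containing $\ell_1$ has a weakly Cauchy subsequence.

\section{Main Results}\label{S2}

Throughout, $V=(v_i)$ and $W=(w_i)$ are seminormalized basic
sequences. We put $\kappa=\sup_i\|v_i^*\|$, so that
$\max_i|a_i|\leq\kappa\|a\|_V$. This gives a perturbation principle.
\begin{enumerate}
\item[(P)] If $(y_i)$ is $C$-dominated by $V$ and
$\sum\|y_i-y_i'\|\leq\epsilon$, then $(y_i')$ is
$(C+\kappa\epsilon)$-dominated by $V$.
\end{enumerate}

\begin{defn}\label{D2.1}
\begin{enumerate}
\item[(i)] A \emph{shift} is a map $Aa=\sum_{j=1}^k a_{p_j}e_{n_j}$ on
$\coo$, where $k\geq0$ and $(p_j,n_j)_{j=1}^k$ is admissible. We define
$\widehat V=(\hat v_i)$ to be the sequence of unit vectors under the
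norm
\[
\|c\|_{\widehat V}=\inf\Big\{\sum_{t=1}^m\|a^t\|_V:\
c=\sum_{t=1}^m A_ta^t,\ a^t\in\coo,\ A_t\text{ shifts}\Big\}.
\]
\item[(ii)] An operator $T:X\to Y$ has property $(S_V)$ if every weakly
null sequence in $X$ has a subsequence whose image is dominated by $V$.
We let $C_V(T)\in[0,\infty]$ be the infimum of all $C$ such that every
weakly null sequence in $B_X$ has a subsequence whose image is
$C$-dominated by $V$. For the identity of $X$ we write $C_V(X)$.
\item[(iii)] We let $d(V,W)\in(0,\infty]$ be the infimum of all
$\lambda$ such that some subsequence of $\widehat V$ is
$\lambda$-dominated by $W$.
\end{enumerate}
\end{defn}

A composition of shifts is a shift. Hence, for $c\in\coo$ and every
shift $A$,
\[
\kappa^{-1}\max_i|c_i|\leq\|c\|_{\widehat V}\leq\|c\|_V
\qquad\text{and}\qquad \|Ac\|_{\widehat V}\leq\|c\|_{\widehat V}.
\]
So $\widehat V$ is a seminormalized, $1$-suppression unconditional
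basic sequence. It is also \emph{$1$-left dominant}, meaning that
$\|\sum a_j\hat v_{n_j}\|\leq\|\sum a_j\hat v_{p_j}\|$ for admissible
$(p_j,n_j)$. By the triangle inequality, $(y_i)$ is $C$-dominated by
$\widehat V$ if and only if \eqref{E1} holds. In particular,
$\widehat V$ is the largest sequence with these two properties which is
$1$-dominated by $V$.

Every weakly null sequence $(x_i)$ in $B_X$ has a subsequence along
which $\sum\big|\|x_i\|-\mu\big|$ is as small as we please, for some
$\mu\in[0,1]$. By (P), it therefore makes no difference to $(S_V)$ or
to $C_V(X)$ whether we use normalized sequences or sequences in $B_X$.

\begin{thm}\label{T2.2}
\begin{enumerate}
\item[(a)] $C_{\widehat V}(T)=C_V(T)$ for every operator $T$.
\item[(b)] If $T:X\to Y$ and $C_V(T)=\infty$, then there is a weakly
null sequence $(z_i)$ in $B_X$ such that $(Tz_i)$ is seminormalized and
basic, and for every $I=\{i_1<i_2<\dots\}$,
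\[
\sup\Big\{\dist\Big(\sum_j a_jTz_{i_j},\,[Tz_i:i\notin I]\Big):
a\in\coo,\ \|a\|_V\leq1\Big\}=\infty.
\]
\item[(c)] Every operator with $(S_V)$ has $(S_W)$ if and only if $W$
dominates a subsequence of $\widehat V$. In that case $d(V,W)$ is the
least constant $d$ such that $C_W(T)\leq d\,C_V(T)$ for all $T$.
\end{enumerate}
\end{thm}

Part (b) implies that $C_V(T)<\infty$ for every operator with $(S_V)$.
This consequence alone is also within reach of the methods of
\cite{BCF,C}. The three parts come from the following three
propositions.

\begin{prop}\label{P2.3}
Let $(y_i)$ be weakly null, and suppose that all its subsequences are
$C$-dominated by $V$. Then for every $\epsilon>0$ some subsequence is
$(C+\epsilon)$-dominated by $\widehat V$.
\end{prop}

\begin{prop}\label{P2.4}
Let $T:X\to Y$ satisfy $\|T\|\leq1$ and $C_V(T)=\infty$. Let
$D\subset B_{Y^*}$ satisfy $\|y\|=\sup_{f\in D}f(y)$ for all $y\in Y$.
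Then there is a weakly null sequence $(z_i)$ in $B_X$ with the
following property. For every $I=\{i_1<i_2<\dots\}$ and every $r\in\N$
there are $q\in\N$, $f\in D$ and $a=(a_j)_{j=1}^q$ with $\|a\|_V\leq1$
such that
\begin{align}
\sum_{j=1}^q a_jf(Tz_{i_j})&\geq 2^r-2\kappa r,\label{E2}\\
\sum_{i\notin\{i_1,\dots,i_q\}}|f(Tz_i)|&\leq r.\label{E3}
\end{align}
\end{prop}

This property passes to subsequences of $(z_i)$. By \eqref{E2}, no
subsequence of $(Tz_i)$ is dominated by $V$. Hence
$\liminf\|Tz_i\|>0$ by (P).

\begin{prop}\label{P2.5}
For all $V$ and $W$ there is an operator $T$ with $C_V(T)\leq1$ and
$C_W(T)\geq d(V,W)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2.2}]
(a) Clearly $C_V(T)\leq C_{\widehat V}(T)$. Let $C>C_V(T)$ and let
$(x_i)$ be weakly null in $B_X$. The set of $M\in[\N]^\omega$ for which
$(Tx_i)_{i\in M}$ is $C$-dominated by $V$ is closed, and it meets
$[P]^\omega$ for every infinite $P$. By the Galvin--Prikry theorem it
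contains some $[P]^\omega$. Now apply Proposition \ref{P2.3}.

(b) We may assume $\|T\|\leq1$. Take $(z_i)$ from Proposition
\ref{P2.4}, and pass to a subsequence so that $(Tz_i)$ is
seminormalized and basic. Let $(h_i)\subset Y^*$ be biorthogonal to
$(Tz_i)$, with $K=\sup\|h_i\|<\infty$. Given $I$ and $r$, take $q,f,a$
as in the proposition and put
\[
g=f-\sum_{i\notin\{i_1,\dots,i_q\}}f(Tz_i)h_i .
\]
Then $\|g\|\leq1+Kr$ by \eqref{E3}. The functional $g$ vanishes on
$[Tz_i:i\notin I]$ and agrees with $f$ at $Tz_{i_1},\dots,Tz_{i_q}$. So
the supremum in (b) is at least $(2^r-2\kappa r)/(1+Kr)$ for every $r$.

(c) Suppose that $(\hat v_i)_{i\in P}$ is $\lambda$-dominated by $W$.
If $(y_i)$ is $C$-dominated by $\widehat V$, then $(y_i)_{i\in P}$ is
$\lambda C$-dominated by $W$. Thus (a) gives
$C_W(T)\leq d(V,W)C_V(T)$ when $d(V,W)<\infty$, and then $(S_V)$
implies $(S_W)$ by (b). Proposition \ref{P2.5} shows that the constant
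is sharp. If $d(V,W)=\infty$, the operator of that proposition has
$(S_V)$, and it fails $(S_W)$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.
Suppose that $C_V(X)=\infty$, and take $(z_i)$ from Theorem
\ref{T2.2}(b). Passing to a subsequence only shrinks the spans of the
omitted terms, so we may assume that
$\sum\big|\|z_i\|-\mu\big|<\infty$ for some $\mu>0$. Then
$(z_i/\|z_i\|)$ violates (i). Hence (i) implies $C_V(X)<\infty$.
Theorem \ref{T2.2}(a) now gives (iii) and the equality of the
constants.
\end{proof}

\section{Proofs of Propositions \ref{P2.3} and \ref{P2.5}}\label{S3}

For Proposition \ref{P2.3} we absorb the unwanted coefficients into
small convex combinations. The same device is commonly used to show
that spreading models of weakly null sequences are unconditional.

\begin{proof}[Proof of Proposition \ref{P2.3}]
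Every convex block sequence $(u_i)$ of $(y_i)$ is $C$-dominated by $V$.
Indeed, a finite sum $\sum a_iu_i$ is a convex combination of vectors
$\sum a_iy_{l_i}$ with $l_1<l_2<\dots$.

By Mazur's theorem we can choose $m_1<m_2<\dots$ and vectors $z_{n,i}$,
for $1\leq i\leq n$, such that
\[
z_{1,1},\ y_{m_1},\ z_{2,1},\ z_{2,2},\ y_{m_2},\ z_{3,1},\ z_{3,2},\
z_{3,3},\ y_{m_3},\ \dots
\]
is a convex block sequence of $(y_i)$ and
$\sum_{n,i}\|z_{n,i}\|\leq\epsilon/\kappa$. Let $(p_j,n_j)_{j=1}^k$ be
admissible, put $p_0=0$, and define
\[
u_i=\begin{cases}
y_{m_{n_j}}&\text{if }i=p_j,\\
z_{n_j,i}&\text{if }p_{j-1}<i<p_j,\\
z_{n_k+i,1}&\text{if }i>p_k.
\end{cases}
\]
The second line makes sense because $i<p_j\leq n_j$. The sequence
$(u_i)$ is a convex block sequence of $(y_i)$. So for $a\in\coo$,
\[
\Big\|\sum_{j=1}^k a_{p_j}y_{m_{n_j}}\Big\|
\leq\Big\|\sum_i a_iu_i\Big\|+\frac{\epsilon}{\kappa}\max_i|a_i|
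\leq(C+\epsilon)\|a\|_V .
\]
This is \eqref{E1} for the subsequence $(y_{m_n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2.5}]
Choose positive numbers $\lambda_n<d(V,W)$ increasing to $d(V,W)$. Let
$\cF$ consist of the empty set and all sets $s=\{s_1<\dots<s_k\}$ such
that $(\hat v_{s_j})_{j=1}^k$ is $\lambda_{s_1}$-dominated by
$(w_j)_{j=1}^k$. If $t\subset s$, then $t_j\geq s_j$ for $j\leq|t|$. So
left dominance shows that $\cF$ is closed under taking subsets. No
infinite set has all its initial segments in $\cF$, because
$\lambda_n<d(V,W)$. The family
\[
\cG=\{\emptyset\}\cup\{s\neq\emptyset\text{ finite}:\
s\setminus\{\max s\}\in\cF\}
\]
has the same two properties, so it is compact in $\{0,1\}^\N$. It also
contains all singletons.

For $u\in\coo$ put $\rho(u)=\sup_{s\in\cG}\sum_{i\in s}|u(i)|$. Let $X$
and $Y$ be the completions of $\coo$ under the norms
\[
\|u\|_X=\rho(u^+)+\rho(u^-),\qquad
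\|u\|_Y=\sup_{s\in\cG}\Big\|\sum_{i\in s}u(i)\hat v_i\Big\|,
\]
where $u^+$ and $u^-$ are the positive and negative parts of $u$. The
formal identity $T:X\to Y$ is bounded. The sequence $(e_i)$ is a
normalized $1$-suppression unconditional basis of $X$. Sending $u$ to
the function $s\mapsto\sum_{i\in s}u(i)$ embeds $X$ isomorphically into
$C(\cG)$. The images of the $e_i$ tend to zero pointwise, so $(e_i)$ is
weakly null in $X$.

Let $M$ be infinite with $\min M\geq n$. Its shortest initial segment
outside $\cF$ belongs to $\cG$. Therefore $(Te_i)_{i\in M}$ is not
$\lambda_n$-dominated by $W$. This proves $C_W(T)\geq\lambda_n$ for all
$n$, and so $C_W(T)\geq d(V,W)$.

To prove $C_V(T)\leq1$, it suffices by (P) to consider a block sequence
$(u_k)$ in $B_X$. Given $\epsilon>0$, pass to a subsequence so that
$\rho(u_k^+)\leq\alpha$ and $\rho(u_k^-)\leq\beta$ for all $k$, where
$\alpha+\beta\leq1+\epsilon$. Fix $s\in\cG$ and $c\in\coo$. The vector
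$\sum_{i\in s}u_k^+(i)e_i$ is $\alpha$ times a convex combination of
$0$ and the vectors $e_i$ with $i$ in the support of $u_k$. All such
$i$ satisfy $i\geq k$. Consequently
$\sum_kc_k\sum_{i\in s}u_k^+(i)e_i$ is $\alpha$ times a convex
combination of images of $c$ under shifts. Its $\widehat V$-norm is
thus at most $\alpha\|c\|_V$. The negative parts are treated in the
same way, and we obtain
$\|\sum c_kTu_k\|_Y\leq(1+\epsilon)\|c\|_V$.
\end{proof}

\section{Proof of Proposition \ref{P2.4}}\label{S4}

As in \cite{KO2,F}, we add up a sequence of increasingly bad weakly
null sequences, and we must prevent cancellation. We do this by giving
the summands disjoint sets of indices, as is done for spreading models
in \cite[Proposition 3.2]{AOST}. The following lemma then lets a
functional detect one summand and ignore the others. For a single
sequence it is \cite[Lemma 2.6]{DOSZ}; see also \cite{LT}. A related
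statement for arrays is \cite[Theorem 4.3]{F}.

\begin{lem}\label{L4.1}
For each $n\in\N$, let $(y^n_i)_{i=1}^\infty$ be weakly null in $Y$ and
let $F_n:[\N]^\omega\to B_{Y^*}$ be locally constant. Then there is
$L=\{l_1<l_2<\dots\}$ such that
\[
|F_r(M)(y^n_{l_k})|\leq2^{-k}
\qquad\text{whenever }M\in[L]^\omega,\ l_k\notin M\text{ and }n,r\leq k.
\]
\end{lem}

\begin{proof}
Put $N_0=\N$. Suppose that $l_1<\dots<l_{k-1}$ and an infinite set
$N_{k-1}$ lying above them have been chosen. Let $\mathcal H$ be the
set of $Q\in[N_{k-1}]^\omega$ such that
\[
\big|F_r\big(t\cup(Q\setminus\{\min Q\})\big)(y^n_{\min Q})\big|
\leq2^{-k}
\quad\text{for all }t\subset\{l_1,\dots,l_{k-1}\}\text{ and }n,r\leq k.
\]
This set is clopen. So there is $P=\{p_1<p_2<\dots\}\subset N_{k-1}$
with $[P]^\omega$ contained in $\mathcal H$ or disjoint from it.

Suppose that it is disjoint, and put
$g^j_{t,r}=F_r(t\cup\{p_h:h>j\})$. For $i\leq j$, the set
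$\{p_i\}\cup\{p_h:h>j\}$ is not in $\mathcal H$, so
$\max_{t,r,n}|g^j_{t,r}(y^n_{p_i})|>2^{-k}$. Let $(g_{t,r})_{t,r}$ be a
$w^*$-cluster point of the finite tuples $(g^j_{t,r})_{t,r}$ as
$j\to\infty$. Then $\max_{t,r,n}|g_{t,r}(y^n_{p_i})|\geq2^{-k}$ for
every $i$. This is impossible, since the maximum involves finitely many
functionals and finitely many weakly null sequences.

Thus $[P]^\omega\subset\mathcal H$. We put $l_k=\min P$ and
$N_k=P\setminus\{l_k\}$, which completes the induction. If
$M\in[L]^\omega$ omits $l_k$, then $M=t\cup Q'$ with
$t\subset\{l_1,\dots,l_{k-1}\}$ and $Q'\subset N_k$. The required
inequality holds because $\{l_k\}\cup Q'\in\mathcal H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2.4}]
For each $n$, choose a weakly null sequence $(x^n_i)_i$ in $B_X$ such
that no subsequence of $(Tx^n_i)_i$ is $4^n$-dominated by $V$. For
$M=\{m_1<m_2<\dots\}$, let $s_n(M)=\{m_1,\dots,m_q\}$ be the shortest
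initial segment for which there are $f\in D$ and $a=(a_j)_{j=1}^q$ with
\begin{equation}\label{E4}
\|a\|_V\leq1\qquad\text{and}\qquad\sum_{j=1}^q a_jf(Tx^n_{m_j})>4^n .
\end{equation}
Choose such $f$ and $a$ depending only on $n$ and $s_n(M)$, and put
$F_n(M)=f$. Every infinite set which begins with $s_n(M)$ yields the
same segment and the same functional. In particular $F_n$ is locally
constant.

Apply Lemma \ref{L4.1} with $y^n_i=Tx^n_i$ to obtain $L$. If
$M\in[L]^\omega$ and $l_k\notin s_r(M)$, we can delete $l_k$ from $M$
without changing $F_r(M)$. Hence
\begin{equation}\label{E5}
|F_r(M)(Tx^n_{l_k})|\leq2^{-k}
\quad\text{whenever }M\in[L]^\omega,\ l_k\notin s_r(M),\ n,r\leq k.
\end{equation}

For $1\leq n\leq i$ put $k(n,i)=\binom i2+n$. These numbers are
distinct, they increase with $i$, and $k(n,i)\geq i$. Define
\[
z_i=\sum_{n=1}^i2^{-n}x^n_{l_{k(n,i)}} .
\]
Then $z_i\in B_X$, and $(z_i)$ is weakly null by dominated convergence.

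Fix $I=\{i_1<i_2<\dots\}$ and $r\in\N$. Define $M\in[L]^\omega$ by
\[
m_j=l_j\quad\text{for }j<r,\qquad
m_j=l_{k(r,i_j)}\quad\text{for }j\geq r.
\]
This sequence is increasing, since $k(r,i_r)\geq i_r\geq r$. Let
$q,f,a$ be the data chosen in \eqref{E4} for $M$ and $n=r$. Put
\[
\delta_i=\begin{cases}
f(Tz_i)-2^{-r}f(Tx^r_{m_j})&\text{if $i=i_j$ with $r\leq j\leq q$},\\
f(Tz_i)&\text{otherwise.}
\end{cases}
\]
Let $i\geq r$ and $n\leq i$. Then $k(n,i)\geq\max(n,r)$. Moreover,
$l_{k(n,i)}\in s_r(M)$ exactly when $n=r$ and $i=i_j$ for some
$r\leq j\leq q$. So \eqref{E5} applies to every term of $z_i$ which
contributes to $\delta_i$, and
$\sum_{i\geq r}|\delta_i|\leq\sum_k2^{-k}=1$. For $i<r$ we have
$|\delta_i|\leq1$. Therefore $\sum_i|\delta_i|\leq r$, which proves
\eqref{E3}. Finally, $|a_j|\leq\kappa$ and \eqref{E4} give
\begin{align*}
\sum_{j=1}^q a_jf(Tz_{i_j})
&=2^{-r}\sum_{r\leq j\leq q}a_jf(Tx^r_{m_j})
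 +\sum_{j=1}^q a_j\delta_{i_j}\\
&\geq2^{-r}(4^r-\kappa r)-\kappa r\ \geq\ 2^r-2\kappa r .
\end{align*}
This is \eqref{E2}.
\end{proof}

\section{Proof of Theorem \ref{T1.3}}\label{S5}

We need weakly null biorthogonal sequences in both directions of the
duality. The following form of a standard argument provides them.

\begin{lem}\label{L5.1}
Let $E$ and $F$ be Banach spaces, one of which is the dual of the
other, and suppose that $E$ does not contain $\ell_1$. Let $(f_i)$ be
weakly null in $F$ with $\|f_i\|\geq\delta>0$. Then, after passing to a
subsequence of $(f_i)$, there is a weakly null sequence $(x_i)$ in $E$
with $\|x_i\|\leq3/\delta$ and $\langle x_i,f_j\rangle=\delta_{ij}$.
\end{lem}

\begin{proof}
Choose $u_i\in B_E$ with $\liminf\langle u_i,f_i\rangle\geq\delta$. By
Rosenthal's theorem we may assume that $(u_i)$ is weakly Cauchy. Since
$(f_i)$ is weakly null, a further subsequence satisfies
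$\langle u_{i-1},f_i\rangle\to0$. For large $i$ put
\[
d_i=\frac{u_i-u_{i-1}}{\langle u_i-u_{i-1},f_i\rangle}.
\]
Then $(d_i)$ is weakly null, $\langle d_i,f_i\rangle=1$, and
$\limsup\|d_i\|\leq2/\delta$. Both $(d_i)$ and $(f_i)$ are weakly null,
so we may pass to a common subsequence with $\|d_i\|\leq5/(2\delta)$
and $\sum_{i\neq j}|\langle d_i,f_j\rangle|\leq1/6$. By the Neumann
series, the matrix $(\langle d_i,f_j\rangle)_{i,j}$ has an inverse
$(\delta_{ik}+\eta_{ik})_{i,k}$ with $\sum_{i,k}|\eta_{ik}|\leq1/5$.
The vectors $x_i=d_i+\sum_k\eta_{ik}d_k$ are biorthogonal to $(f_j)$
and have norm at most $3/\delta$. They are weakly null because
$\|x_i-d_i\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
(iii)$\Rightarrow$(i) follows by taking $y=\sum a_iy_i$ and
$p_j=n_j=j$.

(ii)$\Rightarrow$(iii). Let $(y_i)$ be normalized and weakly null in a
quotient $Y$ of $X$. The dual $Y^*$ is isometric to a subspace of
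$X^*$, so it does not contain $\ell_1$. After passing to a subsequence,
Lemma \ref{L5.1} gives weakly null biorthogonal functionals $(g_i)$ in
$3B_{Y^*}$. Put $C_0=3C_{V^*}(X^*)+1$, which is finite by Theorem
\ref{T2.2}(b). By Theorem \ref{T2.2}(a), a further subsequence
satisfies
\[
\Big\|\sum_{j=1}^k b_{p_j}g_{n_j}\Big\|
\leq C_0\Big\|\sum_i b_iv_i^*\Big\|
\]
for all $b\in\coo$ and all admissible $(p_j,n_j)_{j=1}^k$. Let $K$ be
the basis constant of $V$. Given $y\in Y$, put
$v=\sum_jg_{n_j}(y)v_{p_j}$. Composing a norming functional of $v$ with
a basis projection gives $b\in\coo$ with $\|\sum b_iv_i^*\|\leq K$ and
$(\sum b_iv_i^*)(v)=\|v\|$. Hence
\[
\|v\|=\sum_{j=1}^k b_{p_j}g_{n_j}(y)\leq C_0K\|y\|.
\]

(i)$\Rightarrow$(ii). No quotient of $X$ contains $c_0$. Otherwise (i)
would show that the $c_0$ basis dominates $V$, and then $V$ would be
equivalent to it. If $Z\subset X_0\subset X$ are closed subspaces, then
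$X_0/Z$ is a subspace of $X/Z$. So no subspace of $X$ has $c_0$ as a
quotient. In particular $X$ does not contain $\ell_1$.

Next we show that $X^*$ does not contain $\ell_1$, by an argument which
goes back to \cite{JR}. Suppose that $(h_i)\subset X^*$ is equivalent
to the $\ell_1$ basis. Choose a separable subspace $X_0\subset X$ which
norms $[h_i]$, and pass to a subsequence converging pointwise on $X_0$.
Then $Rx=(h_{2i}(x)-h_{2i-1}(x))_i$ maps $X_0$ into $c_0$. Its adjoint
is an isomorphic embedding, so $R$ is onto. This is a contradiction.

It remains to prove that $C_{V^*}(X^*)<\infty$. Suppose not. Apply
Proposition \ref{P2.4} to the identity of $X^*$, with $V^*$ in place of
$V$ and with $D=B_X$. Call the resulting sequence
$(f_i)\subset B_{X^*}$, and let $\kappa'$ be the constant $\kappa$ of
$V^*$. Since $\liminf\|f_i\|>0$, Lemma \ref{L5.1} lets us assume that
there is a weakly null sequence $(x_i)$ in $X$ with
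$f_j(x_i)=\delta_{ij}$. Put
\[
Z=\bigcap_i\ker f_i,\qquad y_i=x_i+Z\in X/Z,\qquad K=\sup_i\|x_i\|.
\]
The sequence $(y_i)$ is weakly null, and $(f_i)$ acts on $X/Z$ as a
biorthogonal sequence. So $\max_i|a_i|\leq\|\sum a_iy_i\|$ for
$a\in\coo$, and $1\leq\|y_i\|\leq K$.

We claim that no subsequence $(y_{i_j})$ dominates $V$. Given $r$,
Proposition \ref{P2.4} supplies $x\in B_X$ and $(b_j)_{j=1}^q$ with
$\|\sum b_jv_j^*\|\leq1$ and
\[
\sum_{j=1}^q b_jf_{i_j}(x)\geq2^r-2\kappa'r,\qquad
\sum_{i\notin\{i_1,\dots,i_q\}}|f_i(x)|\leq r.
\]
The series $\sum_if_i(x)x_i$ converges absolutely, and its sum differs
from $x$ by an element of $Z$. Therefore
\[
\Big\|\sum_{j=1}^q f_{i_j}(x)y_{i_j}\Big\|\leq1+Kr,
\qquad\text{while}\qquad
\Big\|\sum_{j=1}^q f_{i_j}(x)v_j\Big\|\geq2^r-2\kappa'r .
\]
As $r$ is arbitrary, the claim follows.

Finally, pass to a subsequence with $\sum\big|\|y_i\|-\mu\big|\leq1$
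for some $\mu\geq1$. Then
\[
\mu\Big\|\sum a_i\frac{y_i}{\|y_i\|}\Big\|
\leq\Big\|\sum a_iy_i\Big\|+\max_i|a_i|
\leq2\Big\|\sum a_iy_i\Big\|.
\]
So the normalized weakly null sequence $(y_i/\|y_i\|)$ in $X/Z$ has no
subsequence dominating $V$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
Let $V$ be the $\ell_p$ basis. Then $C_V(X)<\infty$ by Theorem
\ref{T1.2}, and $X$ does not contain $\ell_1$ by the preceding proof.
Let $Q:X\to Y$ be a quotient map, and let $(y_i)$ be normalized and
weakly null in $Y$. Choose $u_i\in2B_X$ with $Qu_i=y_i$, and pass to a
weakly Cauchy subsequence. By Mazur's theorem there are convex
combinations $u_i'$ of $\{u_j:j\geq i\}$ with $\|Qu_i'\|\leq2^{-i}$.
The sequence $(u_i-u_i')$ is weakly null in $4B_X$. By (P), a
subsequence of $(y_i)$ is therefore $(4C_V(X)+2)$-dominated by $V$, and
so are its further subsequences. Now apply Theorem \ref{T1.3}(iii). It
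gives a uniform lower estimate, and the map
$y\mapsto\sum_ig_i(y)y_i$ is a projection onto $[y_i]$ whose norm is
bounded in terms of $X$ and $p$.
\end{proof}

\section{Examples}\label{S6}

The sequence $\widehat V$ can be much smaller than $V$. Suppose that
$\sup_n\|\sum_{i=1}^n\epsilon_iv_i\|<\infty$ for some signs
$(\epsilon_i)$, as happens for the summing basis. Then $\widehat V$,
being unconditional, is equivalent to the $c_0$ basis. Thus Theorem
\ref{T1.2} contains the last proposition of \cite{F}, which is proved
there with Elton's theorem.

We next show that the quotients in Theorem \ref{T1.3} are needed for
every $V$ for which the question arises. Say that a space \emph{has
lower $V$-estimates} if each of its normalized weakly null sequences
has a subsequence dominating $V$.

\begin{prop}\label{P6.1}
Suppose that $V$ is not equivalent to the $c_0$ basis, and that some
space $Y$ with lower $V$-estimates contains a normalized weakly null
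sequence. Then there is a space which has lower $V$-estimates with no
uniform constant.
\end{prop}

\begin{proof}
We may assume that $Y$ has a normalized weakly null basis $(y_i)$. Let
$Y_n$ be $Y$ under the equivalent norm
$\max(\sup_i|y_i^*(y)|,\|y\|/n)$, and put $X=(\sum Y_n)_{\ell_1}$. Let
$(x_i)$ be normalized and weakly null in $X$. Its coordinate sequences
are not all norm null, since otherwise a gliding hump argument would
give an $\ell_1$ subsequence. So some coordinate sequence has a
seminormalized basic subsequence whose norms converge summably fast.
This subsequence is equivalent to its normalization, and hence has a
further subsequence dominating $V$. The corresponding subsequence of
$(x_i)$ also dominates $V$.

On the other hand, $(y_i)$ is normalized and weakly null in $Y_n$, and
any $n$ of its terms are isometrically equivalent to the basis of
$\ell_\infty^n$. A uniform constant $C$ would thus give
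$\|a\|_V\leq C\max_i|a_i|$ for all $a\in\coo$.
\end{proof}

Finally we explain why the optimality in Theorem \ref{T2.2}(c) is
stated for operators. In a space, an estimate can be applied again to
blocks of a sequence, and this may improve it further. The next
proposition combines uniformity with two known arguments. These are the
tensor power trick from the theory around Krivine's theorem \cite{K},
and the passage from Banach--Saks estimates to upper $\ell_q$ estimates
(cf.\ \cite{Ra,KO2}).

\begin{prop}\label{P6.2}
Let $1\leq p<\infty$. If a Banach space $X$ has $(S_V)$ and $V$ does
not dominate the $\ell_p$ basis, then $X$ has $(S_{\ell_q})$ for some
$q>p$.
\end{prop}

\begin{proof}
We may assume that $X$ contains a normalized weakly null sequence. For
a finite sequence $a$ of scalars, let $|a|$ be the supremum of its
norms in the spreading models generated by weakly null sequences in
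$B_X$. Such spreading models are $1$-suppression unconditional, so
deleting coordinates does not increase $|a|$. Also
$|a|\leq C_V(X)\|a\|_V$. Let $a\otimes u$ denote the concatenation of
$a_1u,a_2u,\dots$. Successive blocks of a weakly null sequence which
all have the coefficients $u$ form a weakly null sequence. It follows
that $|a\otimes u|\leq|a|\,|u|$. In particular, the function
$\varphi(n)=|(1,\dots,1)|$, with $n$ ones, is nondecreasing and
submultiplicative, and $\varphi(1)=1$.

Since $C_V(X)<\infty$, there is some $a\in\R^d$ with $|a|<\|a\|_p$. The
coordinates of $a^{\otimes k}$ take at most $(k+1)^d$ values. So some
value $t$ occurs $n$ times, where
$n|t|^p\geq(k+1)^{-d}\|a\|_p^{kp}$. As $|t|\varphi(n)\leq|a|^k$, we get
\[
\varphi(n)\leq n^{1/p}(k+1)^{d/p}\big(|a|/\|a\|_p\big)^k<n^{1/p}
\]
when $k$ is large. Then $n\geq2$, and $\varphi(n)\leq n^{1/r}$ for some
$r\in(p,\infty)$. Hence $\varphi(m)\leq(nm)^{1/r}$ for all $m$.

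By diagonalization, every weakly null sequence in $B_X$ has a
subsequence $(x_i)$ with $\|\sum_{i\in F}x_i\|\leq2(n|F|)^{1/r}$
whenever $|F|\leq2^{\min F}$. Any finite set $F$ satisfies this
condition after at most $\log_2|F|$ elements are removed. Thus
$\|\sum_{i\in F}x_i\|\leq K|F|^{1/r}$ for some $K$ and all finite $F$.
For $f\in B_{X^*}$, the $m$th largest of the numbers $|f(x_i)|$ is
therefore at most $2Km^{1/r-1}$. By H\"older's inequality, $(x_i)$ is
dominated by the $\ell_q$ basis for each $q\in(p,r)$.
\end{proof}

\begin{prop}\label{P6.3}
There is a symmetric basic sequence $V$ for which $(S_V)$ has no
strongest consequence among Banach spaces. Precisely, suppose that
every space with $(S_V)$ has $(S_W)$. Then every such space has
$(S_{W'})$ for some $W'$ which is dominated by $\widehat W$ and
dominates no subsequence of $\widehat W$.
\end{prop}

\begin{proof}
Fix $1\leq p<\infty$ and numbers $q_n$ decreasing strictly to $p$. For
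a null sequence $\delta=(\delta_n)$ of positive numbers, define
$V_\delta$ by $\|a\|_{V_\delta}=\sup_n\delta_n\|a\|_{q_n}$. Then
$V_\delta$ dominates the $\ell_q$ basis for every $q>p$. Testing on
constant coefficients shows that it does not dominate the $\ell_p$
basis. By Proposition \ref{P6.2}, a space has $(S_{V_\delta})$ if and
only if it has $(S_{\ell_q})$ for some $q>p$. This condition does not
depend on $\delta$. Let $V$ be any one of the sequences $V_\delta$.

If $(S_V)$ implies $(S_W)$ for spaces, then $\ell_{q_n}$ has $(S_W)$.
So its basis is $K_n$-dominated by $W$ for some $K_n\geq1$, and hence
also by $\widehat W$. Put $\delta_n=2^{-n}/K_n$ and $W'=V_\delta$. Then
$W'$ is dominated by $\widehat W$, and $(S_V)$ implies $(S_{W'})$ for
spaces. The sum of any $m$ distinct terms of $\widehat W$ has norm at
least $\psi(m)=\sup_nK_n^{-1}m^{1/q_n}$. For each $N$,
\[
\frac{\|e_1+\dots+e_m\|_{W'}}{\psi(m)}
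\leq\max\big(2^{-N},\,K_{N+1}\,m^{1/q_N-1/q_{N+1}}\big).
\]
So this ratio tends to zero as $m\to\infty$, and $W'$ dominates no
subsequence of $\widehat W$.
\end{proof}

\end{document}
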